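\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,tikz-cd}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\Sk}{\mathcal S}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\bb}{\mathsf b}
\newcommand{\bt}{\mathsf t}
\newcommand{\bd}{\mathsf d}
\newcommand{\bh}{\mathsf h}
\newcommand{\red}{/\!\!/}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Mod}{Mod}
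\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\fr}{fr}

\title{Homological Mirror Symmetry for Cluster Models by Base Change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hlavinka proved homological mirror symmetry for cluster models, compatibly with freezing, deleting and contracting vertices of the quiver. We give a shorter proof, with no induction on the quiver or on the handles. On the $B$-side, everything is a base change of one square of polynomial rings. On the $A$-side, an explicit Weinstein manifold maps to a cube, and the mirrors, their ends and their handles are the preimages of boxes. The two diagrams of categories are determined by their toric terms. These match by a computation on a circle, and they match coherently because the relevant kernels are sheaves in degree zero.
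\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A cluster model is built from a quasi-affine toric variety by a sequence of affine blowups, indexed by vertices of a quiver. Its mirror is built from the toric mirror by a matching sequence of Weinstein handle attachments. Hlavinka \cite{Hl} proved homological mirror symmetry (HMS) for this pair by following the two sequences step by step. In this paper we perform all the steps at once. The theorem then reduces to one computation with sheaves on a circle and one with modules over a polynomial ring.

\subsection{Scientific Context: Blowups and Handles}

Gross, Hacking and Keel \cite{GHK} described cluster varieties, up to codimension two, as affine blowups of toric varieties. Gammage and Le \cite{GL} showed that each blowup is mirror to a handle attachment, and proved HMS when the toric divisors involved are disjoint. Once the divisors meet, the handles interact. Skeleta for this situation were proposed by Shen, Sun, Weng and Zhou \cite{SSWZ}, and cluster models were introduced and treated in general in \cite{Hl}.

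The proof in \cite{Hl} is a double induction, on the rank and on the number of handles, which carries along a coherent equivalence for all boundary strata. It starts from the coherent-constructible correspondence \cite{FLTZ,Ku} and its functoriality \cite{GS1}. It applies the blowup theorem of \cite{GL} at each step. It also needs a theory of collared sectors, based on \cite{As}, to ensure that the next handle can be attached. We use none of these results.

\subsection{Results: All Handles at Once}

The terms in the following statement are defined in Sections 2 and 3. Superscripts $\setminus S$, $-K$ and $/i$ refer to the frozen, deleted and contracted data.

\begin{thm}[{\cite[Theorems 1.5 and 4.4]{Hl}}]\label{main}
Let $(Q,\Sigma,A)$ be a cluster datum, with cluster model $\A$ and mirror $\X$. Then $\X$ is a stably polarized stopped Weinstein manifold with relative skeleton $\Sk$, and there are equivalences
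\[
\mu sh_{-\Sk}(-\Sk)^c\simeq\Fuk(\X)\simeq\Coh(\A)
\]
with the following properties.
\begin{enumerate}
\item For a set $S$ of mutable vertices, stop and handle removal $\Fuk(\X)\to\Fuk(\X^{\setminus S})$ corresponds to restriction to the open subset $\{\prod_{v\in S}x_v\neq0\}\cong\A^{\setminus S}$.
\item The cones $K\in\Sigma$ disjoint from $A$ index the boundary strata $D_K\cong\A^{-K}$ and the ends $N_K\cong T^*[1,2]^K\times\X^{-K}$, whose cores are $\sigma_K\times\Sk^{-K}$. Microlocalization to $N_K$ corresponds to restriction to $D_K$. Sectorial pushforward from $N_K$ corresponds to its left adjoint.
\item For $i\in A$, let $\A^-$ and $\X^-$ be the model and mirror for $A\setminus\{i\}$. The center $H_i\subset D_i\subset\A^-$ is $\A^{/i}$, and the handle is $h_i\cong T^*\DD\times\X^{/i}$ for a disk $\DD$. The functor $\Fuk(N_i)\to\Fuk(h_i)\simeq\Fuk(\X^{/i})$ corresponds to restriction from $D_i$ to $H_i$.
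\item We have $\X=\X^-\cup_{N_i}h_i$. The resulting pushout square of Fukaya categories corresponds to the pushout square of the affine blowup $\A\to\A^-$.
\end{enumerate}
The equivalences respect products and isomorphisms of data, and are natural in the posets of freezings, deletions and active sets.
\end{thm}

The proof rests on three observations. First, $\A$ is cut out by equations $x_vz_v=P_v$, so it is a base change of a power of the map $(x,z)\mapsto(x,xz)$. For this map, the blowup square says only that an endomorphism which vanishes modulo $x$ is divisible by $x$ (Lemma \ref{square}).

Second, the mirror has an open cover by product charts, just as $\A$ does, and can be defined by gluing these charts. The handles then need no ordering.

Third, coherence is automatic. Once individual functors between toric pieces have been identified, the comparison of diagrams is a point in a limit of contractible spaces. We also find that the equivalence is unique once its values on a cotangent fiber and on the torus branes are prescribed. This gives the compatibilities between different data.

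\subsection{Application to Cluster Varieties}

Acyclicity plays no part in the proof. When $Q$ is acyclic, its cluster variety $\A(Q)$ is defined by the equations $x_vz_v=P_v$ \cite[Corollary 1.21]{BFZ}, and the variables $x_v$ vanishing at any one point form an independent set \cite[Lemma 3.1]{LS}. So $\A(Q)$ is the model in which $\Sigma$ contains all independent sets and every ray is active. Its mirror $\X(Q)$ has no stop, and we recover the following case.

\begin{cor}
If $Q$ is acyclic and really full rank, then $\Fuk(\X(Q))\simeq\Coh(\A(Q))$.
\end{cor}

We do not address whether $\X(Q)$ is deformation equivalent to $\A(Q)$, which is not part of Theorem \ref{main}.

\subsection{Outline and Related Work}

Section 2 constructs the $B$-side diagram. Section 3 lists the general facts we quote about Fukaya categories and microsheaves, constructs the mirrors, and treats the toric pieces. Section 4 compares the diagrams.

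The statement is Hlavinka's. She credits the skeleton to \cite{SSWZ}, which we know only through the accounts in \cite{Hl,HS1}. Lemma \ref{square} is the universal case of the blowup square of \cite{GL}, with a direct proof. Comparing two diagrams of categories over a common base follows Gammage and Shende \cite{GS2}. Obtaining open subsets of affine space from the circle, by products and stop removal, is the method of Shende \cite{Sh}.

Hu and Shende \cite{HS1,HS2} prove HMS for much larger classes of affine cluster varieties. They argue by induction, using handle attachments and a new descent theorem for spherical functors. Their main theorems concern unstopped categories and do not treat general cluster models. They also use the cluster torus to rigidify their comparisons, and Lemma \ref{rigid}(2) is a quasi-affine version of their uniqueness statement.

\section{Cluster Models and B-Side Preliminaries}

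Categories are $\C$-linear stable $\infty$-categories, and functors are derived. Functors between large categories preserve colimits.

\subsection{Background on Cluster Data}

Let $Q$ be a quiver without loops or $2$-cycles, with vertex set $U$ and mutable vertices $V\subset U$. Put $M=\Z^U$, with basis $e_u$, and let $c_v\in M$ be the column of the exchange matrix at $v\in V$. We assume that $Q$ is \emph{really full rank}, meaning that the $c_v$ are part of a basis of $M$.

A \emph{cluster datum} $(Q,\Sigma,A)$ also specifies a fan $\Sigma$ of coordinate cones $\sigma_K$, with each $K\subset V$ independent in $Q$, and a set $A$ of \emph{active} rays. We write $K\in\Sigma$ for $\sigma_K\in\Sigma$. Mutable vertices which are not rays play no role, so we freeze them.

For $I\in\Sigma$, put $M_I=\Z^{U\setminus I}$. Let $\lk(I)$ be the set of $u\notin I$ with $I\cup\{u\}\in\Sigma$, and let $\fr(I)=U\setminus(I\cup\lk(I))$. Since $c_i$ is supported on the neighbors of $i$,
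\begin{equation}\label{basis}
\text{the $c_i$ with $i\in I$ lie in $\Z^{\fr(I)}$ and are part of a basis of it.}
\end{equation}

There are three operations on data. \emph{Freezing} $S\subset V$ discards the cones which meet $S$. \emph{Deleting} $I\in\Sigma$ replaces $M$ by $M_I$ and $\Sigma$ by the link of $I$. \emph{Contracting} $i$ deletes $i$ and then divides the frozen lattice $\Z^{\fr(i)}$ by $c_i$. In each case the surviving rays keep their columns and their active status, and the result is really full rank.

An \emph{isomorphism} of data is a lattice isomorphism matching the columns $c_v$, the coordinate functionals of the $v\in V$, the fans and the active sets. Products are formed from direct sums of lattices. A functional $c_i^\vee$ with $c_i^\vee(c_v)=\delta_{iv}$ splits $M_i$, and gives an isomorphism
\begin{equation}\label{split}
Q^{-i}\cong\Z c_i\times Q^{/i},
\end{equation}
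where $\Z c_i$ is the datum with one frozen vertex.

\subsection{Cluster Models as Fiber Products}

The toric variety of $\Sigma$ is
\[
X_\Sigma=\bigcup_{K\in\Sigma}\C^K\times(\C^*)^{U\setminus K}\subset\C^U.
\]
Write $c_v=c_v^+-c_v^-$ for the decomposition into positive and negative parts, and put $P_v=x^{c_v^+}+x^{c_v^-}$. The \emph{cluster model} $\A$ is obtained from $X_\Sigma$ by successively blowing up $H_v=\{x_v=P_v=0\}$ for $v\in A$, each time removing the strict transform of $D_v=\{x_v=0\}$.

Some character $\epsilon\colon M\to\{\pm1\}$ is $-1$ on every $c_v$. Rescaling the coordinates by $\epsilon$, we assume from now on that $P_v=x^{c_v^+}-x^{c_v^-}$.

Let $\square$ be the following set of intervals, ordered by reverse inclusion:
\[
\bb=[0,3],\qquad\bt=[0,2],\qquad\bh=[1,3],\qquad\bd=[1,2].
\]
The letters stand for blowup, toric, handle and divisor. To them we attach algebras over $R=\C[x,w]$:
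\[
R_\bb=R[z]/(xz-w),\qquad R_\bt=R,\qquad R_\bh=R/(x,w),\qquad R_\bd=R/(x).
\]
An element $s\in\square^V$ is a \emph{box}. We write $I=I(s)$ for the set of $v$ with $s_v\in\{\bd,\bh\}$, and $J=J(s)$ for the set with $s_v=\bh$. The box $s_A$ is $\bb$ on $A$ and $\bt$ elsewhere. Using the functions $(x_v,P_v)$ to map $X_\Sigma$ to $(\Spec R)^V$, define
\[
\A_s=X_\Sigma\times_{(\Spec R)^V}\prod_{v\in V}\Spec R_{s_v}.
\]

\begin{lem}\label{models}
This fiber product is Tor-independent. It is empty unless $I\in\Sigma$, and is then a smooth quasi-affine variety with dense torus $\Hom(M_I/\langle c_j:j\in J\rangle,\C^*)$. The box $s_A$ gives $\A$. Changing it to $\bd$ on an inactive cone $K$ gives $D_K\cong\A^{-K}$. Changing it to $\bh$ at $i$ gives $H_i\cong\A^{/i}$.
\end{lem}

\begin{proof}
Work over the chart $\C^K\times(\C^*)^{U\setminus K}$. If $v\notin K$ then $x_v$ is a unit, so the factor $v$ either changes nothing or empties the chart. If $v\in K$ then $P_v$ is a unit times $y_v-1$, where $y_v=x^{c_v}$. By \eqref{basis}, the functions $x_v,y_v$ for $v\in K$ are part of a coordinate system.

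Thus the equations form a regular sequence. They cut out the product of a torus with one factor for each $v\in K$. For $s_v=\bb,\bt,\bh,\bd$ this factor is, respectively,
\[
\{xz=y-1,\ y\neq0\},\qquad\C\times\C^*,\qquad\{(0,1)\},\qquad\{0\}\times\C^*.
\]
The first is the affine blowup of the second at the third. Finally, setting $x_I=0$ passes to the lattice $M_I$ and the link of $I$, and setting $y_i=1$ divides the lattice by $c_i$.
\end{proof}

\subsection{The Blowup Square and Rigidity}

Write $F/x$ for the cone of $x\colon F\to F$. Since $w=0$ in $R_\bb/(x)=\C[z]$, there is a commutative square of $R$-linear functors
\[
\begin{tikzcd}
\Mod R_\bb\arrow[r,"F\mapsto F/x"]\arrow[d]&\Mod R_\bh\arrow[d]\\
\Mod R_\bt\arrow[r,"F\mapsto F/x"]&\Mod R_\bd.
\end{tikzcd}
\]
The vertical arrows restrict scalars, and the top arrow forgets the action of $z$ on $F/x$.

\begin{lem}\label{square}
This square is cartesian.
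\end{lem}

\begin{proof}
Adjoining one polynomial variable to a ring amounts to equipping its modules with an endomorphism. So an $R_\bb$-module is a $\C[x]$-module $F$ with an endomorphism $z$. An object of the fiber product is a $\C[x]$-module $F$ with an endomorphism $w$, together with a $\C$-linear null-homotopy of $w$ on $F/x$.

By adjunction, $\Hom_\C(F/x,F/x)=\Hom_{\C[x]}(F,F/x)$. So the last datum is a null-homotopy of the composite $F\xrightarrow{w}F\to F/x$. Since $F\xrightarrow{x}F\to F/x$ is a fiber sequence, $z\mapsto xz$ identifies the space of endomorphisms $z$ with the space of such pairs. The comparison functor is therefore an equivalence on spaces of objects. The same argument in the arrow category of $\Mod\C[x]$ shows that it is an equivalence on spaces of arrows.
\end{proof}

We use the following from \cite[Theorem 1.2 and Section 4]{BFN}. For varieties $X_1,X_2$ over a variety $X_0$, the category $\QCoh(X_1)\otimes_{\QCoh(X_0)}\QCoh(X_2)$ is $\QCoh$ of the derived fiber product. The category $\QCoh(X_1)$ is self-dual over $\QCoh(X_0)$, so tensoring with it preserves limits. Functors $\QCoh(X_1)\to\QCoh(X_2)$ are the same as kernels in $\QCoh(X_1\times X_2)$.

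Now take the tensor product of $|V|$ copies of the square and base change to $X_\Sigma$. By Lemma \ref{models} we obtain a functor on $\square^V$,
\[
\B(s)=\QCoh(\A_s).
\]
Its transition functors are pushforward for $\bb\to\bt$ and $\bh\to\bd$, and restriction for $\bt\to\bd$.

\begin{cor}\label{Bglue}
When one coordinate of $s$ varies, $\B(s)$ forms a cartesian square.
\end{cor}

\begin{proof}
It is the square of Lemma \ref{square}, tensored over $\Mod R$ with $\QCoh$ of a variety.
\end{proof}

\begin{lem}\label{rigid}
\begin{enumerate}
\item Let $f\colon X_1'\to X_1$ and $g\colon X_2'\to X_2$ be closed embeddings. Suppose the kernel of $\Psi\colon\QCoh(X_1')\to\QCoh(X_2')$ is a sheaf in degree zero. Then the space of functors $\Psi'$ equipped with an isomorphism $g_*\Psi'f^*\simeq g_*\Psi f^*$ is contractible.
\item Let $X$ be a quasi-affine variety and $\Psi$ an autoequivalence of $\QCoh(X)$. If $\Psi\OO\simeq\OO$ and $\Psi\OO_a\simeq\OO_a$ for a dense set of closed points $a$, then $\Psi\simeq\mathrm{id}$.
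\end{enumerate}
\end{lem}

\begin{proof}
(1) On kernels, $\Psi'\mapsto g_*\Psi'f^*$ is $(f\times g)_*$. This functor is $t$-exact and conservative, so the kernel of any such $\Psi'$ lies in degree zero. Mapping spaces between sheaves in degree zero are discrete, and $(f\times g)_*$ is fully faithful on them.

(2) Let $j$ be an open embedding of $X$ in an affine variety $\bar X$. The kernel of $\Psi j^*$ is the sheaf $\Psi\OO\simeq\OO$ with an action of $\OO(\bar X)$. So it is given by a ring map $\alpha\colon\OO(\bar X)\to\OO(X)$. A function $h$ acts on the line $\Hom(\OO,\OO_a)$ by $h(a)$, and applying $\Psi$ gives $\alpha(h)(a)=h(a)$. By density, $\alpha$ is restriction. Hence $\Psi j^*\simeq j^*$, and composing with $j_*$ gives the claim.
\end{proof}

\section{Mirrors and A-Side Preliminaries}

\subsection{Functoriality of Fukaya Categories and Microsheaves}

We use Liouville sectors with corners as in \cite[Section 12]{GPS2}. A sector is \emph{Weinstein} if its convex completion and its symplectic boundary are Weinstein up to deformation. A sector cut by sectorial hypersurfaces into Weinstein pieces, along Weinstein strata, is again Weinstein \cite[Section 12]{GPS2}.

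The convex completion is formed by tilting the Liouville field outward along the faces of a compact domain and then completing. Its stop is the intersection of the core with the faces. The sector and the stopped manifold have the same Fukaya category \cite[Corollary 3.9]{GPS2}, and we use the same symbol for both.

Let $X$ be a polarized Weinstein sector, and let $\Fuk(X)$ be its idempotent-complete wrapped Fukaya category. We write $\F(X)$ for \emph{either} of two categories: the ind-completion of $\Fuk(X)$, or the category of microsheaves \cite{NS} on the interior of the core. In the second case we negate the Liouville form, which is the meaning of $-\Sk$ in Theorem \ref{main}. One proof serves for both, and it uses only the following facts.

\begin{enumerate}
\item[(F1)] \emph{Gluing.} Inclusions of sectors induce restriction functors, coherently in posets of subsectors. Their left adjoints are the pushforwards. A Weinstein sectorial cover $X=X_1\cup X_2$ gives
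\[
\F(X)\simeq\F(X_1)\times_{\F(X_1\cap X_2)}\F(X_2).
\]
This is \cite[Theorem 1.35]{GPS2} for Fukaya categories, and the sheaf axiom for microsheaves.

\item[(F2)] \emph{Products.} There is an equivalence $\F(X)\otimes\F(X')\simeq\F(X\times X')$. It commutes with restriction and sends pairs of branes to their products. See \cite[Theorems 1.5 and 1.13]{GPS2} for Fukaya categories, and \cite{KL} and \cite[Section 5.4]{LNS} for microsheaves.

\item[(F3)] \emph{Stop removal.} For mostly Legendrian stops $\mathfrak f'\subset\mathfrak f$, the right adjoint of stop removal embeds $\F(X,\mathfrak f')$ in $\F(X,\mathfrak f)$, compatibly with restriction. Its image consists of the objects whose microstalks vanish along $\mathfrak f\setminus\mathfrak f'$. An object all of whose microstalks vanish is zero. For Fukaya categories, microstalks are morphisms from linking disks and cocores, and these statements are \cite[Theorems 1.13 and 1.20]{GPS2}. For microsheaves they are the basic properties of microsupport.

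\item[(F4)] \emph{Cotangent bundles.} For an analytic manifold $B$ and a subanalytic isotropic stop $\Lambda$, the category $\F(T^*B,\Lambda)$ consists of the sheaves on $B$ microsupported in $\Lambda$ at infinity, compatibly with open restriction. Cotangent fibers and linking disks corepresent stalks and microstalks. In particular $\F(T^*B)$ is the category of local systems, and a local system on the zero section corresponds to itself. For Fukaya categories, see \cite[Theorem 1.1 and Proposition 1.3]{GPS3}.
\end{enumerate}

The compatibilities in (F2)--(F4) are needed only up to isomorphism, one square at a time.

\subsection{An Explicit Mirror}

We begin with a surface $C$ and a four-manifold $Y$. They will be mirror to $\C$ and to the first factor in the proof of Lemma \ref{models}.

\begin{con}\label{local}
Give $T^*S^1$ the coordinates $\theta\in\mathbb R/2\pi\Z$ and $\xi$, with Liouville form $\xi\,d\theta$. For $q<0$ and $p\in\mathbb R$, put
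\[
\xi=\exp(e^{-1/q}),\qquad\theta=-\frac{p}{d\xi/dq},\qquad g=\frac{\xi}{d\xi/dq}=q^2e^{1/q}.
\]
Then $\xi\,d\theta=p\,dq-d(gp)$. Both $g$ and $\theta$ extend smoothly by zero to $q\geq0$. Use these formulas to glue the region $\{q<3,\ |\theta|<\pi\}$ of the $(q,p)$-plane to $T^*S^1$. The result is an exact symplectic surface
\[
\widehat C=T^*S^1\sqcup T^*[0,3).
\]
On it $\theta$ is smooth, and $\xi$ is continuous if we set $\xi=\infty$ on the strip $T^*[0,3)$.

Identify $(0,3)\times S^1$ with the punctured open disk of radius $3$, using $3-q$ as the radius. Let $Y$ be the union of $\widehat C\times T^*S^1$ with the cotangent bundle of the open disk. Rotation of the last circle extends to an action on $Y$ preserving the Liouville form. We extend $\theta$ and $\xi$ by $0$ and $\infty$. Define the \emph{height} $\tau\colon Y\to[0,3]$ to be $q$ where $\xi=\infty$, and $0$ elsewhere. Put $C=\{\tau\leq2\}\subset\widehat C$, and let $\DD$ be the disk $q\geq1$.
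\end{con}

The Liouville field is $\xi\partial_\xi$ on $T^*S^1$ and $g\partial_q+(1-g')p\partial_p$ in the new chart. It is complete and preserves $\tau$. Since $g'\leq0$, its backward flow contracts both $p$ and $\xi\theta=-gp$ exponentially. So compact subsets of $C$ converge backward to the \emph{core}, which is the circle with the ray $\{\theta=0,\ \xi\geq0\}$ attached and prolonged along $p=0$. Likewise, compact subsets of $Y$ converge to its core, a torus with a disk attached.

\begin{con}\label{global}
Let $T$ and $T_K$ be the tori $M\otimes\mathbb R/2\pi\Z$ and $M_K\otimes\mathbb R/2\pi\Z$. For $K\in\Sigma$, let $G_K=(S^1)^K$ act on $Y^K\times T^*T_K$. The circle $v$ rotates the factor $v$ and translates $T_K$ along $-c_v$. Define $W_K$ by symplectic reduction at zero:
\[
W_K=(Y^K\times T^*T_K)\red G_K\cong Y^K\times T^*(T_K/G_K).
\]
The isomorphism comes from a splitting of $T_K$, which exists by \eqref{basis}.

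For $v\in K$, the open subset $\{\xi_v<\infty\}$ has $T^*(S^1\times S^1)$ in place of the factor $v$. The map
\[
(\theta_v,\varphi_v,\vartheta)\longmapsto\theta_ve_v+\varphi_vc_v+\vartheta
\]
identifies $(S^1\times S^1\times T_K)/S^1$ with $T_{K\setminus v}$, and hence identifies this subset with $W_{K\setminus v}$. These identifications commute. Let $W=W(Q)$ be the union of the $W_K$ glued along them.

The heights $\tau_v$, taken to be zero on charts not involving $v$, define a map $\tau\colon W\to[0,3]^V$. For a box $s$, put
\[
\X_s=\tau^{-1}\Bigl(\prod_vs_v\Bigr).
\]
\end{con}

For any simplicial complex $\Sigma$ on a set $U$, also put
\[
X_\Sigma^\vee=\bigcup_{K\in\Sigma}C^K\times(T^*S^1)^{U\setminus K}\subset C^U.
\]
Call a box \emph{toric} if no coordinate is $\bb$. The following identities hold chart by chart:
\begin{align}
\{0<\tau_v<3\text{ for all }v\in K\}&=T^*(0,3)^K\times W(Q^{-K}),\label{ends}\\
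\{\tau_i\geq1\}&=\bigl(T^*\DD\times W(Q^{-i})\bigr)\red S^1,\label{handle}\\
\X_s&=X_{\Sigma'}^\vee\times T^*B_s\qquad\text{for toric }s.\label{pieces}
\end{align}
In the last line $\Sigma'$ is the link of $I$, as a complex on $\lk(I)$, and
\[
B_s=[1,2]^{I\setminus J}\times\bigl(\DD^J\times(S^1)^{\fr(I)}\bigr)/G_J.
\]
Here we used \eqref{basis}: the group $G_J$ moves only the coordinates in $\fr(I)$. So $B_s$ is a ball bundle over a torus. The space $\X_s$ is empty if $I\notin\Sigma$. In particular $\X_{s_\emptyset}=X_\Sigma^\vee$.

\begin{prop}\label{Weinstein}
The space $W$ is a polarized Liouville manifold, and its core is the union of the cores of the $W_K$. The hypersurfaces $\tau_v=1$ and $\tau_v=2$ form a sectorial collection, and every $\X_s$ is a Weinstein sector with corners.
\end{prop}

\begin{proof}
The momenta $\xi_u$ on $T^*T=W_\emptyset$ extend to continuous functions $W\to(-\infty,\infty]$, and $W_K$ is the set where $\xi_u<\infty$ for all $u\notin K$. Two points are thus separated by some $\xi_u$ or lie in a common chart. So $W$ is Hausdorff.

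The Liouville flow $\phi_r$ is complete on each chart. The union $\mathfrak c$ of the cores of the charts is compact and invariant, and it attracts every compact set in backward time. Choose a smooth $\beta\geq0$ which vanishes near $\mathfrak c$ and equals $1$ outside a compact set $W_0$. Then $f=\int_0^\infty\beta\circ\phi_{-r}\,dr$ is smooth, and its derivative along the flow is $\beta$. It is proper, since $\{f<n\}\subset\phi_{[0,n]}(W_0)$. Hence $W$ is a Liouville manifold with core $\mathfrak c$.

By \eqref{ends}, the hypersurfaces are invariant and sectorial, with the commuting linear functions $p_v$ as defining functions.

Next we compute the convex completion of $\X_{s_A}$. On a small compact neighborhood of its core, and for each $v\notin A$, add to $g$ a small nonnegative function which is positive on $[0,2]$ and zero for $q\leq-1$. The Liouville field now points out of every face, and it is still tangent to the old core. Every backward trajectory enters the region where nothing has changed. Therefore:
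\begin{equation}\label{stopped}
\begin{gathered}
\text{the completion of $\X_{s_A}$ is its open subset $\{\xi_v<\infty\text{ for }v\notin A\}$,}\\
\text{and the relative skeleton is the part of the core in this subset.}
\end{gathered}
\end{equation}
The tilting is done in each coordinate separately, so it respects ends and products. The same argument completes any $X_\Sigma^\vee$ to the cotangent bundle of a torus.

Cut $W$ along all the hypersurfaces. By \eqref{ends} and \eqref{pieces}, each piece and each reduced corner stratum completes to the cotangent bundle of a torus times some $\C^k$. These are Weinstein, and so all the $\X_s$ and their covers are Weinstein.

It suffices to give the polarization along the core. On the core of $\widehat C$, take the line field tangent to the fibers of $T^*S^1$. It equals $\partial_q$ along the ray. Let it turn to $\partial_p$ as $q$ goes from $0$ to $1$. Adding the fiber direction of the second circle gives an invariant polarization of $Y$, which is the cotangent polarization over $\DD$. Reducing its product with the cotangent polarization of $T^*T_K$ polarizes $W_K$, compatibly with the gluing maps.
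\end{proof}

\begin{lem}\label{natural}
The construction takes products of data to products. An isomorphism of data induces an isomorphism of the manifolds $W$ which preserves Liouville forms, polarizations and heights, and is the cotangent lift on $T^*T$.
\end{lem}

\begin{proof}
Products are clear from the charts. An isomorphism $\psi$ carries $M_K$ to $M_K'$, and $\psi(e_v)=e_v'+m_v$ with $m_v\in M_K'$ for $v\in K$. On $W_K$, take the lift of $\psi|_{T_K}$ followed by the time-one flow of $\sum_{v\in K}\theta_v\langle m_v,\xi\rangle$. This is well defined because the $m_v$ are integral. It is smooth because $\theta$ is, and it extends the cotangent lift of $\psi$. The term $v$ vanishes to infinite order where $\xi_v=\infty$, so heights and polarizations are preserved.
\end{proof}

We can now identify $\X=\X_{s_A}$ with the mirror of \cite[Section 3.3]{Hl}. That mirror is defined, up to deformation, by the following recipe. Start with a sector for $T^*T$ with relative skeleton the FLTZ Lagrangian $\bigcup_{K\in\Sigma}T_K\times\sigma_K$. Then, for each $i\in A$ in turn, use \eqref{split} to write the face $i$ as $T^*S^1\times\X^{/i}$, and glue on $h_i=T^*\DD\times\X^{/i}$.

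By \eqref{stopped}, our $X_\Sigma^\vee$ is such a starting sector. For $i\in A$, cut $\X$ into $\X^-=\{\tau_i\leq2\}$ and $\{\tau_i\geq1\}$. By \eqref{split}, \eqref{handle} and Lemma \ref{natural}, the second piece is $T^*\DD\times\X^{/i}$, attached along that face. So $\X$ is the result of the recipe, for every ordering of $A$.

The relative skeleton $\Sk$ is read off from the charts. It is the FLTZ Lagrangian with each active ray $v$ closed up at infinity and the circles in direction $c_v$ collapsed there. This is the skeleton of \cite{Hl}. Finally, \eqref{ends} shows that changing $s_A$ to $\bd$ on an inactive cone $K$ gives the end $N_K=T^*[1,2]^K\times\X^{-K}$.

\begin{lem}\label{removal}
Let $X$ be $\X$ or $C^U$. Let $X'$ be the corresponding sector for the subfan obtained by discarding all cones which contain a member of some family $\mathcal K$ of inactive cones. Then $\F(X')$ is the full subcategory of $\F(X)$ of objects vanishing on $N_K$ for all $K\in\mathcal K$. This embedding commutes with restriction to ends.
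\end{lem}

\begin{proof}
By \eqref{stopped}, the sectors $X$ and $X'$ have the same completion, as do their ends. Only the stops differ. The discarded part is where, for some $K\in\mathcal K$, all $\xi_v$ with $v\in K$ are positive. The microstalks there are those of the restriction to $N_K$. Now apply (F3).
\end{proof}

\subsection{HMS for the Toric Pieces}

For any box with $I\in\Sigma$, the subset of $\X_s$ where $\xi_u<\infty$ for all $u\notin I$ is the cotangent bundle of $(S^1)^{\lk(I)}\times B_s$. The base has fundamental group $M_I/\langle c_j:j\in J\rangle$. So its rank one local systems are the points $a$ of the dense torus of $\A_s$.

Each $a$ gives an object $\TT_a\in\F(\X_s)$. As a microsheaf, it is the local system on the zero section. As a brane, it is the conormal to the central torus, carrying that local system. Let $L$ be a generic cotangent fiber, or the microsheaf corepresenting the stalk there. We grade them so that $\Hom(L,\TT_a)=\C$. These objects are preserved by products, by stop removal, by the isomorphisms of Lemma \ref{natural}, and by pushforward when a handle is attached.

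\begin{defn}
An equivalence $\F(\X_s)\to\QCoh(\A_s)$ is \emph{normalized} if it sends $L$ to $\OO$ and each $\TT_a$ to $\OO_a$.
\end{defn}

By Lemma \ref{rigid}(2), there is at most one normalized equivalence up to isomorphism. For a toric box $s$, let $\bar s$ be obtained by changing each $\bh$ to $\bd$.

\begin{prop}\label{toric}
For each toric box $s$ there is a normalized equivalence $\Phi_s\colon\F(\X_s)\simeq\QCoh(\A_s)$. Under these equivalences:
\begin{enumerate}
\item[(a)] $\F(X_\Sigma^\vee)\to\F(\X_{\bar s})$ is restriction along $\A_{\bar s}\subset X_\Sigma$;
\item[(b)] $\F(\X_s)\to\F(\X_{\bar s})$ is pushforward along $\A_s\subset\A_{\bar s}$.
\end{enumerate}
\end{prop}

\begin{proof}
The sector $C$ completes to $T^*S^1$ with a one-point stop. By (F4), an object of $\F(C)$ is a sheaf on the circle which is locally constant away from one point, with one of the two generization maps there invertible. This is the same as a generic stalk $F$ with a possibly non-invertible monodromy $x$. So $\F(C)\simeq\Mod\C[x]$.

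Restriction to the end $T^*[1,2]$ is the microstalk $F/x$, up to a shift. An extra half turn of the line field on $0<q<1$ changes this shift by one. We fix the line field so that the shift is zero.

By (F2), $\F(C^U)\simeq\QCoh(\C^U)$, and restriction to the end $N_K$ is restriction to $\{x_K=0\}$. By Lemma \ref{removal}, $\F(X_\Sigma^\vee)$ consists of the modules whose restriction to $\{x_K=0\}$ vanishes for all $K\notin\Sigma$. These subspaces make up the complement of $X_\Sigma$, and their Koszul complexes generate the modules supported on it \cite[Proposition 6.1]{BN}. So this subcategory is $\QCoh(X_\Sigma)$, embedded by pushforward. The same holds for each end, and base change gives (a). These equivalences are normalized because the one for $C$ is.

For (b) we use \eqref{pieces}. The inclusion $\X_{\bar s}\subset\X_s$ is the product of $X_{\Sigma'}^\vee$ with $T^*B_{\bar s}\subset T^*B_s$. Both bases are homotopy equivalent to tori, and the map on fundamental groups is
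\[
\Z^{\fr(I)}\longrightarrow\Z^{\fr(I)}/\langle c_j:j\in J\rangle.
\]
By (F4), restriction of local systems is restriction of scalars for the corresponding group algebras. In other words, it is pushforward from the subtorus $\{y_j=1\text{ for }j\in J\}$ of $(\C^*)^{\fr(I)}$. Tensoring with $\F(X_{\Sigma'}^\vee)\simeq\QCoh(X_{\Sigma'})$ gives normalized equivalences for $s$ and $\bar s$ which satisfy (b). The one for $\bar s$ agrees with the one in (a), by uniqueness.
\end{proof}

\section{HMS for Cluster Models}

The two constructions match in each coordinate of a box, as follows.

\begin{center}
\begin{tabular}{lll}
\hline
$s_v$&$A$-side&$B$-side\\
\hline
$\bb=[0,3]$&handle attached&$x_vz_v=P_v$\\
$\bt=[0,2]$&stop left in place&no equation\\
$\bh=[1,3]$&the handle&$x_v=P_v=0$\\
$\bd=[1,2]$&the end&$x_v=0$\\
\hline
\end{tabular}
\end{center}

\subsection{The Main Comparison}

Write $\F(s)=\F(\X_s)$. By (F1), this is a functor on $\square^V$.

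\begin{thm}\label{boxes}
For either meaning of $\F$, there is an equivalence $\Phi\colon\F\simeq\B$ of functors on $\square^V$ whose components are normalized.
\end{thm}

\begin{proof}
The space of natural transformations $\B\to\F$ on a poset is a limit, over the relations $s\leq s'$, of the spaces of functors $\B(s)\to\F(s')$ \cite[Proposition 5.1]{GHN}. Taking fibers gives the same description of transformations under or over a third diagram. A limit of contractible spaces is contractible.

For toric boxes $s\leq s'$, the functor $\B(s)\to\B(s')$ is restriction to $\A_s\cap\A_{s'}$ followed by pushforward. Its kernel is a sheaf in degree zero, so Lemma \ref{rigid}(1) applies to it.

\emph{Step 1: the boxes in $\{\bt,\bd\}^V$.} This poset has a least element $s_\emptyset$. Using $\Phi_{s_\emptyset}$, we regard both diagrams as lying under $\QCoh(X_\Sigma)$. By Proposition \ref{toric}(a), each $\F(s')$ is equivalent to $\B(s')$ under $\QCoh(X_\Sigma)$. So by Lemma \ref{rigid}(1), with $g$ the identity, the space of functors $\B(s)\to\F(s')$ under $\QCoh(X_\Sigma)$ is contractible. Hence there is a unique transformation $\B\to\F$ under $\QCoh(X_\Sigma)$. Taking $s=s'$ shows that its components are the $\Phi_s^{-1}$.

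\emph{Step 2: all toric boxes.} The map $s\mapsto\bar s$ preserves the order, and $s\leq\bar s$. By Step 1, both diagrams therefore lie over the diagram $s\mapsto\B(\bar s)\simeq\F(\bar s)$. By Proposition \ref{toric}(b), each $\F(s')$ is equivalent to $\B(s')$ over $\B(\bar s')$. So by Lemma \ref{rigid}(1), with $f$ the identity, the space of functors $\B(s)\to\F(s')$ over $\B(\bar s')$ is contractible. Again we get a unique transformation, with components $\Phi_s^{-1}$.

\emph{Step 3: all boxes.} Both diagrams are cartesian in each coordinate, by Corollary \ref{Bglue} and (F1). So the value of either at any box is the limit of its values at the toric boxes above it. That is, both are right Kan extended from the toric boxes, and the equivalence of Step 2 extends to $\square^V$.

Finally, let $s'$ be obtained from $s$ by changing each $\bb$ to $\bt$. The left adjoints of the transition functors for $s\leq s'$ are sectorial pushforward and pullback along the blowdown. They preserve $L,\TT_a$ and $\OO,\OO_a$ respectively. So $\Phi_s$ is normalized because $\Phi_{s'}$ is.
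\end{proof}

\subsection{Combinatorial Naturalities}

We now deduce Theorem \ref{main}. Its geometric assertions were proved in Lemma \ref{models} and Section 3.2. Evaluate Theorem \ref{boxes} at $s_A$, for both meanings of $\F$, and pass to compact objects. As $\A$ is smooth, this gives the two equivalences.

\medskip
\noindent\emph{Products and isomorphisms.} The tensor product of two normalized equivalences is normalized. So is the transport of one along an isomorphism of data. By uniqueness, each is the equivalence $\Phi$ for the new datum. In the same way, the components of $\Phi$ at $N_K=T^*[1,2]^K\times\X^{-K}$ and at $h_i\cong T^*\DD\times\X^{/i}$ are the equivalences for the deleted and contracted data.

\medskip
\noindent\emph{Deletion.} Restrict Theorem \ref{boxes} to the boxes obtained by changing $s_A$ to $\bd$ on an inactive cone $K$. It identifies microlocalization with restriction $k^*$ along $k\colon D_K\hookrightarrow\A$, naturally in $K$. Passing to left adjoints identifies sectorial pushforward with $k_*[-|K|]$, since $D_K$ is cut out by $|K|$ global functions. This proves (2).

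\medskip
\noindent\emph{Contraction and blowups.} Let the coordinate $i$ of $s_A$ vary, and pass to left adjoints and compact objects. Theorem \ref{boxes} then identifies the pushout squares
\[
\begin{tikzcd}
\Fuk(N_i)\arrow[r]\arrow[d]&\Fuk(\X^-)\arrow[d]\\
\Fuk(h_i)\arrow[r]&\Fuk(\X)
\end{tikzcd}
\qquad\text{and}\qquad
\begin{tikzcd}[column sep=large]
\Coh(D_i)\arrow[r,"{k_*[-1]}"]\arrow[d,"\mathrm{res}"']&\Coh(\A^-)\arrow[d,"\pi^*"]\\
\Coh(H_i)\arrow[r,"{\iota_*\rho^*[-1]}"]&\Coh(\A).
\end{tikzcd}
\]
Here $\pi$ is the blowdown, and $\iota\colon E\to\A$ and $\rho\colon E\to H_i$ are the inclusion and projection of the exceptional divisor. The right square is that of \cite{GL}, with the shift used in \cite{Hl}. This proves (4), and the left vertical arrows give (3). Letting the other coordinates vary gives naturality in the boundary strata and the active set.

\medskip
\noindent\emph{Freezing.} Removal at a vertex $v$ is the quotient by the image of the end $N_v$ if $v\notin A$, and by the image of the handle $h_v$ if $v\in A$. Its right adjoint is the inclusion of the objects which vanish on that subsector. These objects form $\F(\X^{\setminus v})$. For $v\notin A$ this is Lemma \ref{removal}. For $v\in A$, (F1) identifies them with the objects for $A\setminus\{v\}$ which vanish on $N_v$, and Lemma \ref{removal} applies again.

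On the $B$-side, the corresponding functor is restriction to $\{x_v=0\}$, followed in the active case by the conservative functor $\rho_*$. It kills exactly the objects on which $x_v$ is invertible, and these form $\QCoh(\A^{\setminus v})$. So $\Phi$ carries removal at $v$ to open restriction. The induced equivalence is normalized, so it is the one for the frozen datum. Composing over $v\in S$ proves (1). Naturality in $S$ is automatic, because the localizations of a fixed category form a poset. This completes the proof of Theorem \ref{main}. \qed

\end{document}
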